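\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand\la{\lambda}
\newcommand\z{\zeta}
\newcommand\vf{\varphi}
\newcommand\vL{\varLambda}
\newcommand\vT{\varTheta}
\newcommand\BQ{\mathbf Q}
\newcommand\BC{\mathbf C}
\newcommand\Bla{\boldsymbol\lambda}
\newcommand\Bmu{\boldsymbol\mu}
\newcommand\Bnu{\boldsymbol\nu}
\newcommand\SP{\mathscr{P}}
\newcommand\iv{^{-1}}
\newcommand\lp{\langle}
\newcommand\rp{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\def\para#1{\par\medskip\textbf{#1}\addtocounter{thm}{1}}
\def\rmk#1{\par\medskip\noindent\textbf{Remark #1}\addtocounter{thm}{1}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[The charge formula for Kostka functions]
{A short proof of the charge formula for Kostka functions
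associated to complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shoji proved, by means of the intersection cohomology of the enhanced variety,
that the Kostka function $K^-_{\Bla,\Bmu}(t)$ counts semistandard tableaux by
charge when $\Bla$ is any $r$-partition and $\Bmu = (-,\dots,-,\xi)$.
We derive this formula directly from the definition of $K^-_{\Bla,\Bmu}(t)$ and
the classical theorem of Lascoux and Sch\"utzenberger. The proof consists of
a computation with power sums and a triangularity argument.
\end{abstract}

\maketitle

\section*{Introduction}

In 1978, Lascoux and Sch\"utzenberger [LSc] expressed the Kostka polynomial
$K_{\la,\mu}(t)$ as the generating function of a statistic, the charge, on the
semistandard tableaux of shape $\la$ and weight $\mu$.
Shoji [S1], [S2] extended the definition of Kostka polynomials to
$r$-partitions $\Bla, \Bmu$ of $n$. His Kostka functions $K^{\pm}_{\Bla,\Bmu}(t)$
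are rational functions, obtained by orthogonalizing the Schur functions in $r$
sets of variables along a total order. The main theorem of [S3], Theorem 3.14
there, states that for $\Bmu = (-,\dots,-,\xi)$ and for every $\Bla$,
\begin{equation*}
\tag{0.1}
K^-_{\Bla,\Bmu}(t) = t^{b(\Bmu) - b(\Bla)}\sum_{T \in SST(\Bla,\xi)}t^{r\cdot c(T)}.
\end{equation*}
Here $b(\Bla) = \sum_i(i-1)|\la^{(i)}|$, and $c(T)$ is the charge of the
$r$-tuple of tableaux $T$ (see 3.1).

For $r = 2$, (0.1) is due to Liu and Shoji [LS], who deduced it from the work of
Achar and Henderson [AH] on the enhanced nilpotent cone. The proof in [S3] for
general $r$ is also geometric. It combines a decomposition of a direct image
into simple perverse sheaves ([S3, Thm.~2.6]), an interpretation of
$K^-_{\Bla,\Bmu}(t)$ by intersection cohomology, and a count of points over finite
fields which leads to Hall polynomials.
Later, Orr and Shimozono [OS, Thm.~6] proved a more general tableau formula, for
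polynomials defined by creation operators, using a recurrence and a sign-reversing
involution. To obtain (0.1) from it, one also needs the identification of those
polynomials with $K^-_{\Bla,\Bmu}(t)$, which rests on the conjecture of
Finkelberg and Ionov [FI], proved by Shoji in [S4].

In this paper we prove (0.1), for all $r$ and for every admissible total order,
without any of these results. Let $\vf$ be the substitution
$x^{(i)} \mapsto t^{r-i}y$ $(1 \le i \le r)$, which turns a symmetric function in
$r$ sets of variables into an ordinary one. We check on power sums that $\vf$ is
adjoint to the inclusion $g(y) \mapsto g(x^{(r)})$ (Lemma 2.2). By triangularity
it follows that the coefficient of $P^-_{\Bmu}(x;t)$ in any function $f$ is the
coefficient of the ordinary Hall--Littlewood function $P_{\xi}(y;t^r)$ in $\vf(f)$
(Proposition 3.3). Taking for $f$ a Schur function gives (0.1).
Besides the definitions, we quote only classical facts from Macdonald's book [M],
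all of which are used in [S3] as well. The geometric results of [S3] are neither
used nor reproved.

Some of the ingredients have appeared before. The identity
$P^{\pm}_{\Bmu}(x;t) = P_{\xi}(x^{(r)};t^r)$, which guides the proof of
Proposition 3.3 but is not assumed there, is [LS, Cor.~1.12] for $r = 2$, and
follows from [S4, Prop.~3.4] in general. The transpose of $\vf$ is the plethystic
substitution of [OS, Cor.~8], where the analogue of Proposition 3.3 is deduced
\emph{from} the tableau formula. The passage from ordinary tableaux to
$r$-tuples in Lemma 3.2~(i) follows [LS] and [S3]. What we add is the observation
that the adjointness of $\vf$ gives Proposition 3.3, and hence (0.1), directly.

\section{Preliminaries on Kostka functions}

\para{1.1.}
Throughout, $r \ge 1$ is fixed and $F = \BQ(t)$. Let $\vL$ be the $F$-algebra of
symmetric functions in $y = (y_1, y_2, \dots)$, with power sums $p_m$, Schur
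functions $s_{\xi}$ and Hall--Littlewood functions $P_{\xi}(y;t)$.
We write $\SP_n$ for the set of partitions of $n$, ordered by dominance, and
$SST(\eta,\xi)$ for the set of semistandard tableaux of shape $\eta$ and weight
$\xi$. For a partition $\rho$ with $e_m$ parts equal to $m$, put
$z_{\rho} = \prod_m m^{e_m}e_m!$. We need three facts.

First, by [M, III, (2.6)], the transition matrix between the $P_{\xi}$ and the
$s_{\xi}$ is unitriangular over $\mathbf Z[t]$:
\begin{equation*}
\tag{1.1.1}
P_{\xi}(y;t) \in s_{\xi} + \sum_{\eta < \xi}\mathbf Z[t]\,s_{\eta}.
\end{equation*}
Second, define an $F$-bilinear form on $\vL$ by
\begin{equation*}
\tag{1.1.2}
(p_{\rho}, p_{\sigma}) = \delta_{\rho,\sigma}\,z_{\rho}\prod_j(1 - t^{r\rho_j})\iv,
\end{equation*}
the product being over the non-zero parts of $\rho$. This is the form of
[M, III, 4] with $t$ replaced by $t^r$. By [M, III, (4.9)], the functions
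$P_{\xi}(y;t^r)$ are an orthogonal basis for it, and have non-zero norms.
Third, if $c(S)$ denotes the charge of a tableau $S$, the theorem of Lascoux and
Sch\"utzenberger [M, III, (6.5)] says that for $\eta \in \SP_n$,
\begin{equation*}
\tag{1.1.3}
s_{\eta}(y) = \sum_{\xi \in \SP_n}\ \sum_{S \in SST(\eta,\xi)}t^{c(S)}P_{\xi}(y;t).
\end{equation*}

\para{1.2.}
We now recall the definitions of [S1], [S2], in the form given in [S3, \S 1].
Let $\Xi = \vL(x^{(1)})\otimes_F\cdots\otimes_F\vL(x^{(r)})$, and let $\Xi^n$ be
its part of degree $n$. Denote by $\SP_{n,r}$ the set of $r$-tuples of partitions
$\Bla = (\la^{(1)},\dots,\la^{(r)})$ of total size $n$. The functions
$s_{\Bla} = \prod_i s_{\la^{(i)}}(x^{(i)})$, $\Bla \in \SP_{n,r}$, are a basis of $\Xi^n$.

Choose a primitive $r$-th root of unity $\z$, and put
\begin{equation*}
p_m^{(k)} = \sum_{i=1}^r\z^{(k-1)(i-1)}p_m(x^{(i)}) \quad (1 \le k \le r),
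\qquad
p_{\Bla} = \prod_{k=1}^r\prod_j p^{(k)}_{\la^{(k)}_j},
\end{equation*}
where $j$ runs over the non-zero parts of $\la^{(k)}$.
The $p_{\Bla}$ are a basis of $\BC(t)\otimes_F\Xi$, and
\begin{equation*}
\tag{1.2.1}
\lp p_{\Bla}, p_{\Bnu}\rp = \delta_{\Bla,\Bnu}\prod_{k=1}^r
   \Bigl(z_{\la^{(k)}}\prod_j\frac{r}{1 - \z^{k-1}t^{\la^{(k)}_j}}\Bigr)
\end{equation*}
defines a sesquilinear form on this space. It is conjugate-linear in the first
variable and linear in the second, where complex conjugation fixes $t$.
In particular, it is $F$-bilinear.

\para{1.3.}
Write $\Bla \ge \Bnu$ if each partial sum of the sequence
\begin{equation*}
\tag{1.3.1}
\la^{(1)}_1, \dots, \la^{(r)}_1,\ \la^{(1)}_2, \dots, \la^{(r)}_2,\ \dots
\end{equation*}
is at least the corresponding partial sum for $\Bnu$. Let $\succeq$ be any total
order on $\SP_{n,r}$ refining $\ge$. Shoji's Hall--Littlewood functions
$P^{\pm}_{\Bla} = P^{\pm}_{\Bla}(x;t)$ are the elements of $\Xi^n$ determined by
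\begin{gather*}
\tag{1.3.2}
P^{\pm}_{\Bla} \in s_{\Bla} + \sum_{\Bnu \prec \Bla}F s_{\Bnu}, \\
\tag{1.3.3}
\lp P^-_{\Bla}, P^+_{\Bnu}\rp = 0 \quad \text{ for } \Bla \ne \Bnu,
\end{gather*}
and the Kostka functions are the coefficients in
$s_{\Bla} = \sum_{\Bmu}K^{\pm}_{\Bla,\Bmu}(t)P^{\pm}_{\Bmu}$.

\rmk{1.4.}
It is not said in [S3] in which variable the form is conjugate-linear.
The opposite choice transposes the form, and so interchanges the signs $+$ and $-$.
The case $n = 1$ shows that ours is the one intended in (0.1). Indeed, if
$s_{\Bla} = p_1(x^{(i)})$ with $i < r$ and $s_{\Bmu} = p_1(x^{(r)})$, then
$K^-_{\Bla,\Bmu}(t) = \lp s_{\Bla}, s_{\Bmu}\rp/\lp s_{\Bmu}, s_{\Bmu}\rp$.
By the computation (2.2.2) below, this is $t^{r-i}$, as (0.1) requires,
whereas the opposite choice gives $t^i$.

\section{A specialization map}

\para{2.1.}
Let $\vf : \Xi \to \vL$ be the $F$-algebra homomorphism given by
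$x^{(i)} \mapsto t^{r-i}y$, that is,
\begin{equation*}
\vf\bigl(p_m(x^{(i)})\bigr) = t^{m(r-i)}p_m(y).
\end{equation*}
Put $b(\Bla) = \sum_i(i-1)|\la^{(i)}|$. For $\Bla \in \SP_{n,r}$ we have
$\sum_i(r-i)|\la^{(i)}| = (r-1)n - b(\Bla)$, so that by homogeneity
\begin{equation*}
\tag{2.1.1}
\vf(s_{\Bla}) = t^{(r-1)n - b(\Bla)}s_{\la^{(1)}}(y)\cdots s_{\la^{(r)}}(y).
\end{equation*}

\begin{lem}
For $f \in \Xi$ and $g \in \vL$, we have $\lp f, g(x^{(r)})\rp = (\vf(f), g)$.
\end{lem}

\begin{proof}
If $u_1,\dots,u_d$ and $v_1,\dots,v_{d'}$ are linear combinations of the
$p_m^{(k)}$, then
\begin{equation*}
\tag{2.2.1}
\lp u_1\cdots u_d,\ v_1\cdots v_{d'}\rp
  = \delta_{d,d'}\sum_{w \in S_d}\prod_{j=1}^d\lp u_j, v_{w(j)}\rp.
\end{equation*}
To see this, we may assume by sesquilinearity that every $u_j$ and $v_j$ is one of
the $p_m^{(k)}$. By (1.2.1), both sides vanish unless the two monomials are equal.
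If they are equal, a generator $p_m^{(k)}$ occurring $e$ times contributes the
factor $e!\,\bigl(rm/(1 - \z^{k-1}t^m)\bigr)^e$ to each side.
In the same way, (1.1.2) shows that (2.2.1) holds for the form $(\ ,\ )$ and linear
combinations of the $p_m(y)$.

It suffices to prove the lemma when $f$ is a product of functions $p_m(x^{(i)})$
and $g$ is a product of functions $p_m(y)$. Since $\vf$ and $g \mapsto g(x^{(r)})$
are multiplicative, (2.2.1) for the two forms reduces us to $f = p_m(x^{(i)})$,
$g = p_{m'}(y)$. Both sides are zero if $m \ne m'$. For $m = m'$, we use
$p_m(x^{(i)}) = r\iv\sum_{k=0}^{r-1}\z^{-k(i-1)}p_m^{(k+1)}$ and expand in powers
of $t$:
\begin{equation*}
\tag{2.2.2}
\lp p_m(x^{(i)}), p_m(x^{(r)})\rp
 = \frac{m}{r}\sum_{k=0}^{r-1}\frac{\z^{ki}}{1 - \z^kt^m}
 = m\sum_{\substack{a \ge 0 \\ r \mid a + i}}t^{ma}
 = \frac{m\,t^{m(r-i)}}{1 - t^{mr}}.
\end{equation*}
The last expression is $(t^{m(r-i)}p_m, p_m) = (\vf(f), g)$.
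\end{proof}

\section{Tableaux and the charge formula}

\para{3.1.}
For $\Bla \in \SP_{n,r}$ and $\xi \in \SP_n$, let $SST(\Bla,\xi)$ be the set of
$r$-tuples $T = (T^{(1)},\dots,T^{(r)})$ of semistandard tableaux, $T^{(i)}$ of
shape $\la^{(i)}$, in which each letter $j$ occurs $\xi_j$ times altogether.
If the $T^{(i)}$ are placed from north-east to south-west, with no row or column
in common, $T$ becomes a semistandard tableau of skew shape. Hence
[M, I, (9.4)] provides a bijection
\begin{equation*}
\tag{3.1.1}
\vT : SST(\Bla,\xi) \longrightarrow
   \coprod_{\eta \in \SP_n}SST^0(\Bla,\eta)\times SST(\eta,\xi),
\end{equation*}
where $SST^0(\Bla,\eta)$ consists of those elements of $SST(\Bla,\eta)$ whose word
is a lattice permutation. As in [S3, 3.13], the charge of $T$ is $c(T) = c(S)$,
where $\vT(T) = (D,S)$. We put
\begin{equation*}
L_{\Bla,\xi}(t) = \sum_{T \in SST(\Bla,\xi)}t^{c(T)}.
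\end{equation*}

\begin{lem}
Let $\Bla \in \SP_{n,r}$.
\begin{enumerate}
\item
$s_{\la^{(1)}}(y)\cdots s_{\la^{(r)}}(y)
   = \sum_{\xi \in \SP_n}L_{\Bla,\xi}(t)P_{\xi}(y;t)$.
\item
If $L_{\Bla,\xi}(t) \ne 0$, then $\Bla \ge (-,\dots,-,\xi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $d_{\eta} = |SST^0(\Bla,\eta)|$. For each $\xi \in \SP_n$, the coefficient of
$y^{\xi}$ in $\prod_i s_{\la^{(i)}}(y)$ is $|SST(\Bla,\xi)|$. By (3.1.1) this equals
$\sum_{\eta}d_{\eta}|SST(\eta,\xi)|$. Thus
$\prod_i s_{\la^{(i)}} = \sum_{\eta}d_{\eta}s_{\eta}$. By (1.1.3), the coefficient of
$P_{\xi}(y;t)$ in this function is
$\sum_{\eta}d_{\eta}\sum_{S \in SST(\eta,\xi)}t^{c(S)}$, which is $L_{\Bla,\xi}(t)$
by the definition of $c(T)$. This proves (i).

For (ii), take $T \in SST(\Bla,\xi)$. Columns increase strictly, so the letters
$1,\dots,k$ lie in the first $k$ rows of the $T^{(i)}$, and
\begin{equation*}
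\xi_1 + \cdots + \xi_k \le \sum_{i=1}^r(\la^{(i)}_1 + \cdots + \la^{(i)}_k).
\end{equation*}
For $0 \le j < r$, the first $kr + j$ terms of (1.3.1) add up to the left-hand side
for $(-,\dots,-,\xi)$, and to at least the right-hand side for $\Bla$.
\end{proof}

\begin{prop}
Let $\xi \in \SP_n$ and $\Bmu = (-,\dots,-,\xi)$. For every $f \in \Xi^n$, the
coefficient of $P^-_{\Bmu}$ in $f$ is equal to the coefficient of $P_{\xi}(y;t^r)$
in $\vf(f)$.
\end{prop}

\begin{proof}
Denote the latter coefficient by $\ell(f)$. Since $\ell$ is linear, we have to show
that $\ell(P^-_{\Bnu}) = \delta_{\Bnu,\Bmu}$ for all $\Bnu \in \SP_{n,r}$.

Suppose first that $\Bnu \preceq \Bmu$. As $b(\Bmu) = (r-1)n$, (2.1.1) and
Lemma 3.2~(i), with $t^r$ in place of $t$, give
\begin{equation*}
\tag{3.3.1}
\ell(s_{\Bla}) = t^{b(\Bmu) - b(\Bla)}L_{\Bla,\xi}(t^r) \qquad (\Bla \in \SP_{n,r}).
\end{equation*}
By Lemma 3.2~(ii), this vanishes for $\Bla \prec \Bmu$. Moreover
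$\vf(s_{\Bmu}) = s_{\xi}$, so $\ell(s_{\Bmu}) = 1$ by (1.1.1).
Hence $\ell(P^-_{\Bnu}) = \delta_{\Bnu,\Bmu}$ by (1.3.2).

Suppose next that $\Bnu \succ \Bmu$, and put $g = P_{\xi}(y;t^r)$.
By the orthogonality in 1.1 and by Lemma 2.2,
\begin{equation*}
(g,g)\,\ell(P^-_{\Bnu}) = (\vf(P^-_{\Bnu}), g) = \lp P^-_{\Bnu}, g(x^{(r)})\rp.
\end{equation*}
By (1.1.1), $g(x^{(r)})$ is a linear combination of the $s_{(-,\dots,-,\eta)}$ with
$\eta \le \xi$, and each of these indices is $\le \Bmu$. By (1.3.2), it is therefore
a linear combination of the $P^+_{\Bla}$ with $\Bla \preceq \Bmu$. All of these are
orthogonal to $P^-_{\Bnu}$ by (1.3.3). Since $(g,g) \ne 0$, we get
$\ell(P^-_{\Bnu}) = 0$.
\end{proof}

\begin{thm}[{[S3, Thm.~3.14]}]
Let $\xi \in \SP_n$ and $\Bmu = (-,\dots,-,\xi)$. For every $\Bla \in \SP_{n,r}$,
\begin{equation*}
K^-_{\Bla,\Bmu}(t) = t^{b(\Bmu) - b(\Bla)}\sum_{T \in SST(\Bla,\xi)}t^{r\cdot c(T)}.
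\end{equation*}
\end{thm}

\begin{proof}
Proposition 3.3 gives $K^-_{\Bla,\Bmu}(t) = \ell(s_{\Bla})$, which was computed in (3.3.1).
\end{proof}

\begin{cor}
For such $\Bmu$, the function $K^-_{\Bla,\Bmu}(t)$ is a polynomial with non-negative
integer coefficients, independent of the total order, and its value at $t = 1$ is
$|SST(\Bla,\xi)|$. \qed
\end{cor}

\rmk{3.6.}
Proposition 3.3 also yields the companion formulas of [S3] for
$\Bmu = (-,\dots,-,\xi)$. Let $f^{\xi}_{\Bnu}(t)$ be the coefficient of
$P_{\xi}(y;t)$ in $\prod_i P_{\nu^{(i)}}(y;t)$, and put
$R_{\Bnu} = \prod_i P_{\nu^{(i)}}(x^{(i)};t^r)$ for $\Bnu \in \SP_{n,r}$. Then
$\vf(R_{\Bnu}) = t^{b(\Bmu) - b(\Bnu)}\prod_i P_{\nu^{(i)}}(y;t^r)$, so the
coefficient of $P^-_{\Bmu}$ in $R_{\Bnu}$ is
\begin{equation*}
t^{b(\Bmu) - b(\Bnu)}f^{\xi}_{\Bnu}(t^r).
\end{equation*}
This is [S3, Prop.~3.17], with the Hall polynomial there written in terms of
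$f^{\xi}_{\Bnu}$. The two formulas of [S3, Lemma 3.9] follow on expanding
$s_{\Bla}$ in the $R_{\Bnu}$, and $\vf(s_{\Bla})$ in Schur functions, respectively.

\end{document}
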